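\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\ip}[1]{\langle #1\rangle}
\begin{document}

\title{Breather Lifetimes and Slowest Relaxation in Fermi-Pasta-Ulam Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the longest energy half-life of a Fermi-Pasta-Ulam chain with damped ends is exponential in its length $N$ at every energy $E$, and that it equals $E^{(1/2+o(1))N}$ at high energy. For high-frequency breathers we find the exact asymptotic lifetime, including its dependence on damping and location. These breathers lose energy logarithmically in time and then collapse.
\end{abstract}

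\maketitle

{\bf A nonlinear chain cooled through its ends can trap energy in a breather, a localized oscillation too fast to be carried away by phonons. Simulations find that the trapped energy survives for an enormous time. How long is that time, and can any other excitation do much better? We answer both questions with proofs. A sufficiently stable breather leaks only through its exponentially small tail. The leak lowers its frequency, which widens the tail, so the loss accelerates. No other state, however disordered, can hold its energy for more than an exponentially long time, and at high energy breathers attain the leading term of the best possible exponent.}

\section{Introduction}

The Fermi-Pasta-Ulam (FPU) $\beta$-lattice supports odd and even parity breathers~\cite{STP}, whose existence has been proved in several ways~\cite{Flach,AKK,James}. Spectral stability has been established for the even mode by continuation from the homogeneous lattice~\cite{Yosh}, and for particular breathers of related chains with computer assistance~\cite{AK}. Breathers appear spontaneously when a lattice is cooled at its boundary~\cite{TA,PLL}. Reigada, Sarmiento and Lindenberg~\cite{RSL} studied their subsequent fate numerically. They reported a nearly exponential decay, with a time constant that grows steeply with chain length and amplitude and depends nonmonotonically on the damping. Piazza, Lepri and Livi~\cite{PLL} argued heuristically that this time should be exponential in the length.

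The closest rigorous work concerns other models, at a fixed number of sites. Eckmann and Wayne~\cite{EW} proved that a breather of the discrete nonlinear Schr\"odinger chain drifts slowly along its family. They assume weak coupling and weak damping and follow a small change of frequency; see also Ref.~\cite{CW}. High-energy dissipation rates are known for rotator chains~\cite{CEW,DLS}, and Ref.~\cite{DLS} constructs a strict Lyapunov function for oscillator chains without an explicit rate. We know of no earlier proof of either an exponential lower bound or an exponential upper bound for the deterministic damped FPU chain.

The picture that we establish holds for any damping $\gamma>0$. A breather of frequency $\omega=2\cosh(\kappa/2)$ and energy $E(\omega)$ has tails of amplitude $\alpha_\pm e^{-\kappa|j|}$. At distances $d_\pm$ from the ends it loses the power
\begin{equation}\label{P}
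P(\omega)=\frac{2\gamma\sinh^2\kappa}{\gamma^2+e^{\kappa}}
\left(\alpha_+^2e^{-2\kappa d_+}+\alpha_-^2e^{-2\kappa d_-}\right).
\end{equation}
With $d=\min d_\pm$ large, its lifetime and energy are asymptotically
\begin{equation}\label{law}
T=\frac{E'(\omega_0)}{\sigma P(\omega_0)},\qquad
H(t)\simeq E(\omega_0)+\frac{E'(\omega_0)}{\sigma}\ln\Big(1-\frac tT\Big),\qquad
\sigma=2d\,\kappa'(\omega_0),
\end{equation}
where $\omega_0$ is the initial frequency. We prove this under a nondegeneracy condition, which we verify at all high frequencies (Theorem~\ref{T1}). With no such condition, we show that the longest half-life over all initial states lies between $e^{cN}$ and $e^{CN}$ at every energy, and we determine the exponent at high energy (Theorem~\ref{T2}).

The lower bounds rest on a conserved quadratic form that coincides with the ordinary energy far from the breather, so that friction can only increase it by an exponentially small amount. Its positivity comes from the dual action principle~\cite{Ek}. The idea that convexity and evenness make a minimizing orbit stable is due to Dell'Antonio, D'Onofrio and Ekeland~\cite{DDE}, in finite dimensions. We also use the modulation method, as in Ref.~\cite{EW}.

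Section~\ref{model} sets up the model. Section~\ref{linear} treats harmonic waves above the phonon band, and Sec.~\ref{nonlinear} treats breathers of the infinite lattice. The two theorems are stated and proved in Sec.~\ref{relax}, and Sec.~\ref{concl} compares them with the simulations.

\section{The Model}\label{model}

Positive harmonic and quartic force constants can both be scaled to one. With $r_j=x_{j+1}-x_j$, the Hamiltonian is then
\[
H=\sum_j\Big(\frac{p_j^2}2+V(r_j)\Big),\qquad V(r)=\frac{r^2}2+\frac{r^4}4 .
\]
Let $z=(r,p)\in\X=\ell^2(\mathbb Z)^2$, $(Dp)_j=p_{j+1}-p_j$, $A=D^*D=DD^*$, and $J(r,p)=(Dp,-D^*r)$. The operator $J$ is antisymmetric and $\|J\|\le2$. The infinite lattice obeys
$\dot z=J\nabla H(z)=Jz+\Nc(z)$, where $\Nc(z)=(0,-D^*r^3)$.

The finite chain occupies the $N$ sites $-d_-\le j\le d_+$, and its two free ends feel the friction $-\gamma p$. Its states form the subspace $\X_N$ in which all other momenta and bonds vanish. We write $\Pi$ for the orthogonal projection on $\X_N$ and $e_j$ for the unit vectors. On $\X_N$ the motion is
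\begin{gather}
\dot z=X_N(z)=J\nabla H(z)-Bz,\qquad Bz=p_{d_+}\beta_++p_{-d_-}\beta_-,\label{eom}\\
\beta_+=(-e_{d_+},\gamma e_{d_+}),\qquad \beta_-=(e_{-d_--1},\gamma e_{-d_-}).\nonumber
\end{gather}
The first components of $\beta_\pm$ keep the two outer bonds at zero. If $p_\partial$ is the pair of end momenta, then $\dot H=-\gamma|p_\partial|^2$. The longest half-life is
\[
\tau_N(E)=\sup\{t:\ \text{some solution has } 0<H(0)\le E \text{ and } H(t)\ge H(0)/2\}.
\]

We call a function \emph{antiperiodic} if it changes sign under $\theta\to\theta+\pi$. A \emph{breather} of frequency $\omega>2$ is a nonzero, even, antiperiodic $H^1$ function $u(\theta)\in\ell^2$ with
\begin{equation}\label{br}
\omega^2u''+D^*V'(Du)=0 .
\end{equation}
It gives the solution $b(\omega t)$ of the infinite lattice, where $b=(Du,p_b)$ and $p_b=\omega u'$. Put $W=V''(Du)$ and $S=\mathrm{diag}(W,1)$. For antiperiodic $y$, not necessarily even, let
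\[
\Lc(y)=\int_0^\pi\big(\omega^2\|y'\|^2-\ip{WDy,Dy}\big)\,d\theta .
\]
Then $u'\in\ker\Lc$ and $\Lc(u)=-2\int\sum_j(Du)_j^4<0$. The breather is \emph{extremal} if $\Lc\ge0$ on the hyperplane $\int\ip{y',u'}=0$. It is \emph{strictly extremal} if moreover $\Lc(y)\ge c\int\|y'\|^2$ when, in addition, $\int\ip{y',u''}=0$.

Positive constants $c,C$ may depend on $\gamma$ and on the breathers considered, but never on $d_\pm$. We write $\ip t=1+|t|$ and define $\kappa(\nu)$ by $|\nu|=2\cosh(\kappa/2)$. A bare $\kappa$ means $\kappa(\omega)$. The \emph{spectrum} of a function of time is the support of its Fourier transform.

\section{Linear Modes}\label{linear}

Phonon frequencies fill $[-2,2]$. Motion at higher frequencies is confined near its source.

\begin{lemma}\label{evan}
Let $w_j>0$ satisfy $w_{j+1}+w_{j-1}\le2w_j\cosh\mu$, and put $|z|_w=\sup_j(|r_j|+|p_j|)/w_j$. Let $\xi(t)\in\X$ be a polynomially bounded solution of $\dot\xi=J\xi+F$ with spectrum in $|\nu|\ge\nu_0>2\cosh(\mu/2)$. Then
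\[
|\xi(0)|_w\le C(\mu,\nu_0)\sup_t\ip t^{-2}|F(t)|_w .
\]
\end{lemma}

\begin{proof}
Since $J^2=-A$ on each component, $|J^n|_w\le C(2\cosh(\mu/2))^n$. Choose $\nu_1$ strictly between $2\cosh(\mu/2)$ and $\nu_0$. Let $k_n$ have Fourier transform $(i\nu)^{-n}$ times a smooth cutoff that vanishes for $|\nu|\le\nu_1$ and equals one near $|\nu|\ge\nu_0$. Then $\int\ip t^l|k_n|\le C_ln^{l+1}\nu_1^{-n}$. Iterating $\xi=k_1*(J\xi+F)$ gives $\xi=\sum_{n\ge0}J^nk_{n+1}*F$, because the remainder $J^nk_n*\xi$ tends to zero in $\X$. Summing the bounds proves the claim.
\end{proof}

For $|\nu|>2$ the kernel of $(\nu^2-A)^{-1}$ is
\begin{equation}\label{green}
(-1)^{i-j}\,\frac{e^{-\kappa(\nu)|i-j|}}{2\sinh\kappa(\nu)} .
\end{equation}
For a wave proportional to $e^{i\nu t}$, a damped end is equivalent to the condition $p_{d_++1}=(1-i\gamma\nu)p_{d_+}$, or to its mirror image. An incident wave $(-1)^je^{-\kappa(\nu)j}$ meets this condition once a reflected multiple of $(-1)^je^{\kappa(\nu)j}$ is added. Solving for that multiple shows that the amplitude at the end site is the incident amplitude times
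\begin{equation}\label{refl}
\frac{2\sinh\kappa(\nu)}{1+e^{\kappa(\nu)}-i\gamma\nu}.
\end{equation}

On antiperiodic functions let $G=(\omega\partial_\theta-J)^{-1}$. Let $G_N=(\omega\partial_\theta-J+B)^{-1}\Pi$, with the inverse taken in $\X_N$. Write $\delta_i$ for the distance from site $i$ to the nearer end.

\begin{lemma}\label{images}
Let $\omega$ lie in a small complex neighborhood of a compact subset of $(2,\infty)$, and let $N$ be large. As maps from $H^1_\theta$ to $H^2_\theta$, the blocks $G(i,j)$ and $G_N(i,j)$ are $O(e^{-|i-j|\,{\rm Re}\,\kappa})$. For $i,j$ in the chain, their difference is $O(e^{-(\delta_i+\delta_j){\rm Re}\,\kappa})$.
\end{lemma}

\begin{proof}
In each harmonic $\nu=n\omega$, $n$ odd, eliminate $r$. The Green function for $p$ is (\ref{green}) plus its successive reflections. The factor (\ref{refl}) is bounded uniformly in $n$, so the reflections form a convergent geometric series for large $N$. Each reflected wave passes through an end. Finally, ${\rm Re}\,\kappa(n\omega)\ge{\rm Re}\,\kappa(\omega)$ and $1/\sinh\kappa(n\omega)=O(n^{-2})$, and the latter gives the gain of one derivative.
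\end{proof}

\section{Nonlinear Modes}\label{nonlinear}

We first find extremal breathers and describe their tails. We then construct the quadratic form that controls their perturbations.

\begin{lemma}\label{tails}
Up to an overall sign, an extremal breather satisfies, in every $H^k_\theta$,
\[
u_j=(-1)^j\alpha_\pm e^{-\kappa|j|}\cos\theta+O(e^{-(\kappa+c)|j|}),\qquad j\to\pm\infty,
\]
with $\alpha_\pm>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{evan} to all time translates of $b$, with $w_j=e^{-\mu|j|}+\delta$ and $\mu<\kappa$. Since $\sup_\theta|(Du)_j|\to0$ as $|j|\to\infty$, the part of $\Nc(b)$ outside a fixed large interval can be absorbed on the left. Letting $\delta\to0$ gives $b_j=O(e^{-\mu|j|})$. Now solve each harmonic of (\ref{br}) with (\ref{green}). The source is $O(e^{-3\mu|j|})$, which gives the expansion, with
\[
\alpha_\pm=\frac1{2\sinh\kappa}\sum_je^{\pm\kappa j}s_j .
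\]
Here $s_j$ is the coefficient of $\cos\theta$ in $(-1)^j(D^*(Du)^3)_j$.

To find the sign of $s_j$, let $\Lc_-\ge\Lc$ be the form with $W$ replaced by $1+(Du)^2$. It has $u$ in its kernel. If $\Lc_-(y)<0$, then $\Lc$ is negative definite on the span of $u$ and $y$, contrary to extremality. Hence $\Lc_-\ge0$.

Put $\tilde u_j=(-1)^j|u_j|$ on $[-\pi/2,\pi/2]$, and extend it antiperiodically; this is possible because $u(\pm\pi/2)=0$. Since $|D\tilde u|\ge|Du|$, we have $\Lc_-(\tilde u)\le0$. Therefore $|D\tilde u|=|Du|$ and $\tilde u\in\ker\Lc_-$. On this interval that means
\[
-\omega^2|u_j|''=V'(|u_j|+|u_{j+1}|)+V'(|u_j|+|u_{j-1}|).
\]
So each $|u_j|$ is concave. If one vanished identically, all would. Thus no $u_j$ has an interior zero, and $u=\pm\tilde u$. With the upper sign, every $s_j$ is positive.
\end{proof}

The next construction is a variant of the variational method of Ref.~\cite{AKK}.

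\begin{lemma}\label{exist}
There are extremal breathers of arbitrarily small energy.
\end{lemma}

\begin{proof}
Let $m(K)$ be the supremum of $\Vc(u)=\int_0^\pi\sum_jV((Du)_j)$ over antiperiodic $u$ with $\int_0^\pi\|u'\|^2=K$. The quadratic and quartic parts obey $\Vc_2\le2K$ and $\Vc_4\le CK^2$. Take as a trial function $(-1)^j\cos\theta$ times a smooth envelope of width $l$. It gives $\Vc\ge2K-CK/l^2+cK^2/l$, so $m(K)>2K$. For $0<s<1$,
\[
\Vc(\sqrt s\,u)\le\min\{s\,m(K)-s(1-s)\Vc_4(u),\ 2sK+s^2\Vc_4(u)\},
\]
and hence $m(sK)<s\,m(K)$.

Along a maximizing sequence, $c\le\Vc_4\le CK\sup_j\|u_j\|_\infty^2$. After translations a subsequence therefore has a nonzero weak limit, with constraint value $sK$ for some $0<s\le1$. The Brezis--Lieb lemma~\cite{LL} gives $m(K)\le m(sK)+(1-s)m(K)$. So $s=1$ and a maximizer exists.

Each $|u_j|$ is $\pi$-periodic and has a zero. Let $u_j^*$ be its symmetric decreasing rearrangement on $[-\pi/2,\pi/2]$, and replace $u_j$ by the antiperiodic extension of $(-1)^ju_j^*$. This does not increase $\int\|u'\|^2$, by the P\'olya--Szeg\H{o} inequality. It does not decrease $\Vc$, by the Hardy--Littlewood inequality applied to each monomial of $V(|u_j|+|u_{j+1}|)$~\cite{LL}. So there is an even maximizer.

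It solves (\ref{br}) with $\omega^2K=2\Vc_2+4\Vc_4\in[2m,4m]$. Thus $\omega>2$, and its energy is at most $3m(K)/\pi$, which tends to zero with $K$. Extremality is the second-order condition for a constrained maximum.
\end{proof}

\begin{lemma}\label{branch}
A strictly extremal breather has $\ker\Lc=\mathbb Ru'$. It lies on a locally unique analytic branch of strictly extremal breathers, along which $E'(\omega)>0$. For complex $\omega$ near the branch, $u_j=O(e^{-|j|{\rm Re}\,\kappa})$ and $\alpha_\pm$ are analytic.
\end{lemma}

\begin{proof}
Suppose that a vector $y$ outside the hyperplane is $\Lc$-orthogonal to the hyperplane and has $\Lc(y)\ge0$. Then $\Lc\ge0$ everywhere, which contradicts $\Lc(u)<0$. Hence the kernel lies in the hyperplane, and it equals $\mathbb Ru'$ by strictness.

Write (\ref{br}) as $u=(-\omega^2\partial_\theta^2-A)^{-1}D^*(Du)^3$. Its linearization is the identity minus a compact operator, and it is injective on even functions. The analytic implicit function theorem therefore applies, also with the weight $e^{\mu|j|}$ for $\mu<\kappa$. The tail estimates follow from (\ref{green}) as in Lemma~\ref{tails}. Strictness is an open condition.

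Differentiating (\ref{br}) in $\omega$ gives $\Lc(u_\omega,y)=-2\omega\int\ip{u',y'}$. The first observation, applied to $u_\omega$, then shows that $\int\ip{u',u_\omega'}\ge0$. Consequently
\[
\pi E'=\omega\int_0^\pi\|u'\|^2+2\omega^2\int_0^\pi\ip{u',u'_\omega}>0 .\qedhere
\]
\end{proof}

At high frequency we start from the purely anharmonic lattice, where space and time separate, as in Refs.~\cite{Flach,Yosh}.

\begin{lemma}\label{page}
For all sufficiently large $\omega$ there is a branch of strictly extremal even parity breathers, and $E(\omega)/\omega^4$ tends to a positive limit.
\end{lemma}

\begin{proof}
Put $u=\omega\tilde u$. At $\omega=\infty$ the equation is $\tilde u''+D^*(D\tilde u)^3=0$. It is solved by $\tilde u=\phi(\theta)D^*\rho^3$, provided that $\rho=A\rho^3$ and that $\phi$ is an even solution of $\phi''+\phi^3=0$ with least period $2\pi$. We seek $\rho_j=(-1)^j\rho_0s_{|j|}$ with $s_0=1$. The conditions become
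\[
\rho_0^2=\frac1{2+2s_1^3},\qquad s_j=\frac{s_{j-1}^3+2s_j^3+s_{j+1}^3}{2+2s_1^3}\quad(j\ge1).
\]
Consider the compact convex set where $1/2\le s_1\le3/5$ and $0\le s_j\le10^{1-j}$ for $j\ge2$. The right-hand side maps it into itself. Indeed, the new $s_1$ lies between $1/2$ and $1-0.999/2.432<3/5$. The new $s_2$ is below $0.219/2.25<1/10$. For $j\ge3$ the new $s_j$ is below $2\cdot10^{6-3j}$. Schauder's theorem gives a solution, and
\begin{equation}\label{trace}
\rho_0^2\le\frac12,\qquad \sum_{j\ge1}\rho_j^2\le\frac{0.371}{2.25}<\frac16 .
\end{equation}

In the inner product $\int\ip{y',y'}$, the limit of $\Lc/\omega^2$ is $1-\mathcal K$, with the compact operator
\[
\mathcal K=(-\partial_\theta^2)^{-1}\phi^2\otimes3D^*\rho^2D .
\]
The spatial factor has the same nonzero eigenvalues as $3\rho A\rho\ge0$. The latter has the eigenvalue $3$, with the symmetric eigenvector $\rho^2$. By (\ref{trace}), its trace is less than $4$ on symmetric sequences and less than $1$ on antisymmetric ones. All its other eigenvalues are therefore below $1$.

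For the temporal factor, $-y''=\lambda\phi^2y$ has the antiperiodic solutions $\phi$, with $\lambda=1$, and $\phi'$, with $\lambda=3$. By Sturm comparison with $\phi'$, an even or odd eigenfunction with $\lambda\le3$ has just one zero per half period. It then cannot be orthogonal to both $\phi$ and $\phi'$. So all other $\lambda$ exceed $3$.

Thus $\mathcal K$ has the simple eigenvalues $3$ and $1$, with eigenvectors $\tilde u$ and $\tilde u'$, and the rest of its spectrum is below $1$. This is strict extremality. The implicit function theorem on even functions, with parameter $\omega^{-2}$, continues the solution, and strictness persists.
\end{proof}

We turn to the linearized equation $\dot\xi=JS\xi$, whose coefficient has period $h=\pi/\omega$. Let $M$ be the shift $\xi(t)\mapsto\xi(t+h)$ on solutions. A solution is identified with its value at any chosen time. The quantity $\delta H(\xi)=\ip{\nabla H(b),\xi}$ is conserved, and $\delta H(M\xi)=-\delta H(\xi)$.

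Let $\Phi$ be the antiperiodic solution of $\omega\Phi'=V'(Du)$, and put $\psi=(\Phi,u)$. Then $b=J\psi$ and $\omega\psi_\theta=\nabla H(b)$. On a branch, differentiation of these relations gives
\begin{gather}
\frac d{dt}\ip{\psi_\theta,\xi}=0,\qquad \frac d{dt}\ip{\psi_\omega,\xi}=-\ip{\psi_\theta,\xi},\label{adj}\\
\ip{\psi_\theta,b_\theta}=\ip{\psi_\omega,b_\omega}=0,\qquad
\ip{\psi_\theta,b_\omega}=-\ip{\psi_\omega,b_\theta}=E'/\omega .\label{gram}
\end{gather}
So the linearized flow preserves the family of spaces $\Zc(\theta,\omega)=\{\psi_\theta,\psi_\omega\}^\perp$.

\begin{lemma}\label{form}
Let the breather be extremal.

(a) Every solution satisfies $\|\xi(t)\|\le C\ip t^2\|\xi(0)\|$.

(b) For each $\mu<\kappa$ there is a bounded symmetric form $Q$ on $\X$, periodic in time and conserved by the linearized flow, such that
\begin{gather}
Q(\xi)\ge c\|(M+1)\xi\|^2-C|\delta H(\xi)|\,\|\xi\|,\label{weak}\\
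Q(\xi,\beta_\pm)=\ip{S\xi,\beta_\pm}+O(e^{-\mu d}\|\xi\|).\label{local}
\end{gather}

(c) On a compact strictly extremal branch, $Q$ can be chosen $C^1$ in $(\theta,\omega)$ and such that every $\xi\in\Zc$ satisfies
\[
Q(\xi)\ge c\|\xi\|^2,\qquad Q(\xi,b_\theta)=Q(\xi,b_\omega)=0,
\]
as well as (\ref{local}) with $\mu=\kappa$.
\end{lemma}

\begin{proof}
\emph{A first form.} For two solutions $\xi,\eta$ we have $J\int_t^{t\pm h}S\eta=\eta(t\pm h)-\eta(t)$. Since $J$ is antisymmetric, both quantities $\ip{\xi(t),\int_t^{t\pm h}S\eta}$ are independent of $t$. Hence
\[
Q_0(\xi,\eta)=\frac1{2h}\Big\langle\xi(t),\int_{t-h}^{t+h}S\eta\Big\rangle
\]
is conserved and $M$-invariant.

On $L^2([0,h];\X)$ define the bounded symmetric operator $\Bc=S^{-1}-\partial_t^{-1}J$. Here $\partial_t^{-1}$ is the primitive that takes opposite values at $0$ and $h$. For a solution, $\Bc S\xi$ is the constant $\frac12(\xi(0)+\xi(h))$. Therefore
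\begin{equation}\label{dual}
hQ_0(\xi,\eta)=(\Bc S\xi,S\eta),
\end{equation}
and $Q_0$ is symmetric. For any $\zeta=(f,v)$, with $y=\partial_t^{-1}v$, completing the square gives
\begin{equation}\label{square}
(\Bc\zeta,\zeta)=\omega^{-1}\Lc(y)+\int_0^h\|W^{-1/2}(f-WDy)\|^2dt .
\end{equation}
So $\Bc\ge0$ on the hyperplane $\mathcal H=\{\int_0^h\ip{v,p_b}dt=0\}$.

The function $\Phi$ is odd, so it vanishes at $t=0$ and $t=h$. For a solution $\xi=(\rho,v)$, integrate
\[
\frac d{dt}\ip{\Phi,\rho}=\ip{V'(Du),\rho}-\ip{p_b,v}
\]
over $[0,h]$. The result is $h\,\delta H(\xi)=2\int_0^h\ip{p_b,v}$. Thus $S\xi\in\mathcal H$ when $\delta H(\xi)=0$.

For such $\xi$, let $q=\xi(0)+\xi(h)$, and let $\bar p_b$ be the mean of $p_b$ on $[0,h]$. Since $p_b$ is not constant, $\zeta=q-s(0,p_b-\bar p_b)$ belongs to $\mathcal H$ for some $s=O(\|q\|)$. Moreover $(\Bc S\xi,\zeta)=h\|q\|^2/2$. The Cauchy--Schwarz inequality for $\Bc$ on $\mathcal H$ now yields
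\begin{equation}\label{pos}
\|(M+1)\xi\|^2\le CQ_0(\xi)\qquad\text{if }\delta H(\xi)=0 .
\end{equation}
Apply this to all $M^n\xi$. It gives $\|M^n\xi\|\le C\ip n\|\xi\|$ when $\delta H(\xi)=0$. For arbitrary $\xi$, the solution $(M+1)\xi$ has $\delta H=0$, and one more summation proves (a).

\emph{Matching the energy far away.} Choose $\varphi_1<\pi$ with $\kappa(\varphi_1/h)>\mu$. Choose a smooth, even, positive, $2\pi$-periodic function $a(\varphi)=\sum a_ne^{in\varphi}$ with $a^2=\varphi/\sin\varphi$ for $|\varphi|\le\varphi_1$. By (a), the operator $a(M)=\sum a_nM^n$ is bounded, and its inverse is $(1/a)(M)$. Define
\[
Q(\xi,\eta)=Q_0(a(M)\xi,a(M)\eta)=Q_0(a^2(M)\xi,\eta).
\]
Inequality (\ref{pos}) carries over to $Q$. Subtracting from $\xi$ the multiple $\delta H(\xi)$ of a fixed solution with $\delta H=1$ gives (\ref{weak}).

By the periodicity of $S$,
\[
Q(\xi,\eta)=\ip{\eta(t),(k*S\xi)(t)},\qquad \hat k(\nu)=a^2(\nu h)\frac{\sin\nu h}{\nu h},
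\]
where $k$ is a rapidly decreasing step function. Let $\chi$ be the Dirac measure minus $k$. Then $\hat\chi=0$ for $|\nu|\le\varphi_1/h$, and
\[
S\xi-k*S\xi=\chi*\xi+\chi*((S-1)\xi).
\]
By Lemma~\ref{tails} and (a), the last term is $O(e^{-2\kappa|j|}\|\xi(t)\|)$ at site $j$. The function $\chi*\xi$ has spectrum in $|\nu|\ge\varphi_1/h$, and it solves the harmonic equation with source $J\chi*((S-1)\xi)$. By Lemma~\ref{evan} it is $O(e^{-\mu|j|}\|\xi(t)\|)$. Since $\beta_\pm$ are supported at the ends, (\ref{local}) follows.

\emph{The strict case.} Let $\xi\in\Zc$. By (\ref{dual}), (\ref{square}) and strictness, $\xi=sb_\theta+O(Q_0(\xi)^{1/2})$ in $L^2([0,h];\X)$ for some real $s$. Pairing with $\psi_\omega$ and using (\ref{gram}) gives $s=O(Q_0(\xi)^{1/2})$. Hence $Q_0(\xi)\ge c\|\xi\|^2$, and the same holds for $Q$.

Thus $M$ is unitary on the complexification of $(\Zc,Q_0)$. By (\ref{pos}) its spectrum lies in an arc $|\varphi|\le\varphi_0<\pi$, uniformly on the branch. Write $M=e^{ihR}$ with $R$ self-adjoint and $\|R\|\le\varphi_0/h$. Then $\xi(t)$ is an $h$-periodic operator function applied to $e^{itR}\xi$. Its spectrum therefore lies in $[-\varphi_0/h,\varphi_0/h]+2\omega\mathbb Z$. Take $\varphi_1>\varphi_0$. Then $\chi*\xi$ has spectrum in $|\nu|\ge2\omega-\varphi_0/h>\omega$, so Lemma~\ref{evan} applies with $\mu=\kappa$.

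Next, $Q_0(\xi,b_\theta)=0$, because $Sb_\theta$ has mean zero. The solution that equals $b_\omega$ at time $t$ is $b_\omega+(s-t)b_\theta$. Multiplied by $S$, it is the $s$-derivative of $\psi_\omega+(s-t)\psi_\theta$. Hence $Q_0(\xi,b_\omega)=-\ip{\xi,\psi_\theta}=0$. Both identities pass to $Q$, since $a^2(M)$ preserves $\Zc$. Finally, by (a) the parameter derivatives of $M^n$ are $O(\ip n^5)$, so $Q$ is $C^1$.
\end{proof}

Together with Lemma~\ref{exist}, part (a) provides spectrally stable breathers of arbitrarily small energy on the infinite lattice.

\section{Relaxing Arrays}\label{relax}

We now attach the damped ends, first to a strictly extremal breather.

\begin{theorem}\label{T1}
Fix $\gamma>0$ and a branch of strictly extremal breathers on $[\omega_1,\omega_0]$, where $\omega_1<\omega_0$. For example, any sufficiently high frequencies of Lemma~\ref{page} will do. For all large $d$, the space $\X_N$ contains a ball of radius $ce^{-2\kappa(\omega_0)d}$ whose solutions have the following properties.

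There are $C^1$ functions $\theta(t)$ and $\omega(t)$, with $\omega(0)=\omega_0+O(e^{-2\kappa(\omega_0)d})$, such that, until $\omega(t)$ reaches $\omega_1$,
\begin{equation}\label{ode}
\|z(t)-b(\theta,\omega)\|\le Ce^{-\kappa(\omega)d},\qquad
E'(\omega)\,\dot\omega=-P(\omega)\big(1+O(e^{-cd})\big).
\end{equation}
With $T$ and $\sigma$ as in (\ref{law}), the frequency $\omega_1$ is reached at time $T(1+O(1/d))$. For each fixed $s\in[0,1)$,
\begin{equation}\label{log}
H(sT)=E(\omega_0)+\sigma^{-1}E'(\omega_0)\ln(1-s)+O(d^{-2}).
\end{equation}
\end{theorem}

In particular, $T$ is the asymptotic half-life of these solutions whenever $E(\omega_1)<E(\omega_0)/2$. This can be arranged for every large $\omega_0$.

\begin{proof}
Put $\epsilon=e^{-d\,{\rm Re}\,\kappa(\omega)}$, and let $\mathcal Y$ be the space of antiperiodic $H^1$ functions with values in $\X$. The approximations below are analytic in $\omega$ near the branch. Since $\epsilon$ changes by a bounded factor on discs of radius $1/d$, Cauchy's estimate shows that an $\omega$-derivative costs a factor $Cd$ in bounds by powers of $\epsilon$.

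\emph{Step 1: a drifting approximate solution.} We construct $U(\theta,\omega)\in\X_N$ and a drift $g(\omega)$ for which the residual
\[
\mathcal R=\omega U_\theta+gU_\omega-X_N(U)
\]
is $O(\epsilon^5)$ in $\mathcal Y$.

The truncated breather has the defect $F=\omega\Pi b_\theta-X_N(\Pi b)$. It is supported at the two ends, where it is $O(|e^{-\kappa d_\pm}|)$. Start with $U^0=\Pi b-G_NF$ and $g=0$. By Lemma~\ref{images},
\[
\|G_NF\|=O(\epsilon),\qquad \sup_j|b_j|\,|(G_NF)_j|=O(\epsilon^2).
\]
Hence the first residual, $\Nc(\Pi b)-\Nc(U^0)$, is $O(\epsilon^2)$.

To improve a pair $(U,g)$, solve
\begin{equation}\label{newton}
\delta U-G_N\Nc'(\Pi b)\,\delta U+\delta g\,G_Nb_\omega=-G_N\mathcal R,\qquad
\int_0^\pi\ip{\psi_\omega,\delta U}\,d\theta=0 .
\end{equation}
The operator $\Nc'(b)$ and the vector $b_\omega$ are exponentially localized. By Lemma~\ref{images}, the operator on the left therefore converges in norm on $\mathcal Y\times\mathbb C$ to the one with $G$ and $b$ in place of $G_N$ and $\Pi b$. This limit is Fredholm of index zero.

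It is also injective for real $\omega$. A kernel element satisfies $(\omega\partial_\theta-JS)\delta U+\delta g\,b_\omega=0$. Pairing with $\psi_\theta$ and integrating gives $\delta g=0$, by (\ref{gram}). Then $\delta U=(Dy,\omega y')$ with $y\in\ker\Lc$, so $\delta U$ is a multiple of $b_\theta$. The side condition makes it zero.

Thus (\ref{newton}) has a solution of size $O(\|\mathcal R\|)$, uniformly near the branch. The equation itself shows that $\delta U$ takes values in $\X_N$ and obeys the same bound in $H^2_\theta$. The new residual is
\[
g\,\delta U_\omega+\delta g\,(U+\delta U-\Pi b)_\omega-\big[\Nc(U+\delta U)-\Nc(U)-\Nc'(\Pi b)\delta U\big].
\]
So each step multiplies the bound on the residual by $Cd\epsilon$. After four steps, $\mathcal R=O(d^4\epsilon^6)=O(\epsilon^5)$, and
\begin{equation}\label{U}
U-U^0=O(\epsilon^2),\quad g=O(\epsilon^2),\quad
U_\theta-b_\theta,\ U_\omega-b_\omega=O(d\epsilon),\quad
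\|H''(U)-S\|=O(\epsilon^2).
\end{equation}
From now on $\omega$ is real, and so are $U$ and $g$.

\emph{Step 2: the drift.} Pair the definition of $\mathcal R$ with $\nabla H(U)$ and average over $\theta$. With a bar denoting the average,
\[
g\,(E'+O(d\epsilon))=-\gamma\,\overline{|p_\partial(U)|^2}+O(\epsilon^5).
\]
By Lemma~\ref{tails}, up to $O(\epsilon^{1+c})$ the motion of each end is the incident amplitude $\alpha_\pm e^{-\kappa d_\pm}$ times the factor (\ref{refl}) at $\nu=\omega$. Since $1+e^\kappa=\omega e^{\kappa/2}$, the squared modulus of that factor is $4\sinh^2\kappa/[\omega^2(e^\kappa+\gamma^2)]$. Multiplying by $\gamma\omega^2/2$ and adding the two ends gives (\ref{P}). Because $\alpha_\pm>0$, the power $P$ is comparable to $\epsilon^2$. Therefore
\begin{equation}\label{g}
E'g=-P\,(1+O(e^{-cd})).
\end{equation}

\emph{Step 3: stability.} By (\ref{gram}) and the implicit function theorem, a state near the surface $U$ can be written as $z=U(\theta,\omega)+\eta$ with $\eta\in\Zc(\theta,\omega)\cap\X_N$. Let $v$ be the pair of end momenta of $\eta$, and put $\Delta=|\dot\theta-\omega|+|\dot\omega-g|$. As long as $\|\eta\|\le\epsilon^2$, (\ref{U}) gives
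\[
\dot\eta=JS\eta-B\eta-(\dot\theta-\omega)U_\theta-(\dot\omega-g)U_\omega+O(\epsilon^2\|\eta\|+\epsilon^5).
\]
Differentiate the two orthogonality conditions. The terms of the linearized flow cancel by (\ref{adj}), and $\psi_\theta,\psi_\omega$ are $O(d\epsilon)$ at the ends. By (\ref{gram}),
\begin{equation}\label{Delta}
\Delta\le C(d\epsilon|v|+\epsilon^2\|\eta\|+\epsilon^5)\le Cd\epsilon^3 .
\end{equation}

Now differentiate $Q=Q_{\theta,\omega}(\eta)$. The terms of the linearized flow cancel again. Since $\eta\in\X_N$, we have $\ip{S\eta,B\eta}=\gamma|v|^2$. Lemma~\ref{form}(c) and (\ref{U}) thus give
\begin{align*}
\dot Q&\le-2\gamma|v|^2+C\epsilon|v|\|\eta\|+C\Delta\big(d\epsilon\|\eta\|+\|\eta\|^2\big)+C\epsilon^2\|\eta\|^2+C\epsilon^5\|\eta\|\\
&\le C\epsilon^2Q+C\epsilon^5Q^{1/2}.
\end{align*}
By (\ref{g}) and (\ref{Delta}), $-\dot\omega$ is comparable to $\epsilon^2$. Hence $\int\epsilon^2dt\le C$, and $\epsilon$ increases with time. Gronwall's inequality yields
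\[
\|\eta(t)\|\le C\big(\|\eta(0)\|+\epsilon(t)^3\big).
\]
For initial data within $c\epsilon^2$ of $U(0,\omega_0)$, with $c$ small, this is below $\epsilon(t)^2/2$. So the assumed bound persists until $\omega=\omega_1$, which proves (\ref{ode}).

\emph{Step 4: integration.} From (\ref{P}) we have $\partial_\omega\ln(E'/P)=2d\kappa'+O(1)$, uniformly in the larger of $d_\pm$. Also $\kappa'>0$. Laplace's method applied to (\ref{ode}) shows that the frequency $\omega$ is reached at time
\[
t=T\big[1-e^{-\sigma(\omega_0-\omega)}+O(1/d)\big].
\]
Together with $H=E(\omega)+O(\epsilon)$, this gives the lifetime and (\ref{log}).
\end{proof}

\emph{Remark.} Theorem~\ref{T1} also holds for the high-frequency odd parity breather at the exact center of the chain, $d_+=d_-$, if the ball is taken in the invariant subspace $x_{-j}=x_j$. All the arguments restrict to that subspace, so only Lemma~\ref{page} needs checking. Take $\rho_j=-\rho_{-1-j}=(-1)^j\rho_0s_j$ for $j\ge0$. The denominator $2+2s_1^3$ becomes $3+s_1^3$, and the set $0\le s_1\le2/5$, $0\le s_j\le10^{1-j}$ is mapped into itself. The trace of the spatial factor in this subspace is $9\rho_0^2+6\sum_{j\ge1}\rho_j^2\le3+2(0.171)<4$, as required.

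We next drop all assumptions on the energy and on the initial state.

\begin{theorem}\label{T2}
Fix $\gamma>0$. Let $\lambda_-(E)$ and $\lambda_+(E)$ be the lower and upper limits of $N^{-1}\ln\tau_N(E)$ as $N\to\infty$. Then
\[
0<\lambda_-(E)\le\lambda_+(E)<\infty\quad\text{for every }E>0,\qquad
\lim_{E\to\infty}\frac{\lambda_\pm(E)}{\ln E}=\frac12 .
\]
More precisely, for every $\delta>0$, $E\ge1$ and $N\ge2$,
\begin{equation}\label{upper}
\tau_N(E)\le C_{E,\delta}\,N^3\big(C_\delta E^{1/2+\delta}\big)^N .
\end{equation}
\end{theorem}

\begin{proof}[Proof of the lower bounds]
Take $d=\lfloor(N-1)/2\rfloor$. For large $E$, apply Theorem~\ref{T1} to the breather of Lemma~\ref{page} with energy $E/2$. It gives $\lambda_-(E)\ge\kappa(\omega_0)\ge\frac12\ln E-C$.

For arbitrary $E$, take an extremal breather of energy below $E$ from Lemma~\ref{exist}. Fix $0<\mu<\kappa$ and put $\epsilon=e^{-\mu d}$. Start from $z(0)=\Pi b(0)$, and define
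\[
\eta=z-b(\omega t),\qquad m(t)=\sup_{[0,t]}\|\eta\|,\qquad \mathcal D(t)=\gamma\int_0^t|p_\partial|^2 .
\]
Then $m(0)=O(\epsilon)$. We assume $m\le\epsilon^{2/3}$ and improve this bound.

The perturbation obeys $\dot\eta=JS\eta-Bz+O(m^2)$. By (\ref{local}), $Q(\eta,Bz)=\gamma|p_\partial|^2+O(\epsilon|p_\partial|)$. Therefore $\dot Q\le-\gamma|p_\partial|^2+C\epsilon^2$, that is,
\[
Q+\mathcal D\le C\ip t\epsilon^2 .
\]
The energy balance gives $|\delta H(\eta)|\le\mathcal D+C\epsilon^2+Cm^2$. Insert this in (\ref{weak}) and absorb the term $Cm\mathcal D$. The result is
\[
\|(M+1)\eta\|^2+\mathcal D\le C\ip t\epsilon^2 .
\]
By Duhamel's formula, for $t\ge h$ the vector $\eta(t)$ differs from the linear evolution of $\eta(t-h)$ by $O(\mathcal D^{1/2}+m^2)$. Hence
\[
\|\eta(t)\|\le\|\eta(t-h)\|+C\ip t^{1/2}\epsilon .
\]
The same formula gives $m(h)=O(\epsilon)$, and summation yields $m\le C\ip t^{3/2}\epsilon$. For $t\le\epsilon^{-1/5}$ this is $O(\epsilon^{7/10})$, so the assumed bound persists. During this time the energy loss is $\mathcal D=O(\epsilon^{9/5})$. Thus $\lambda_-(E)\ge\kappa/10>0$.
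\end{proof}

\begin{proof}[Proof of the upper bound]
Since $\tau_N$ is nondecreasing in $E$, it suffices to prove (\ref{upper}). In this proof $C$ is an absolute constant, while $C_E$ may depend on $E$, $\gamma$ and $\delta$. Relabel the sites $1,\dots,N$. Suppose that $H_0=H(0)\le E$ and $H(\tau)\ge H_0/2$, with $\tau\ge2$.

Continue the solution to negative times with $\gamma$ replaced by $-\gamma$. Then $H\le H_0$ for all times, and $\gamma\int_{\mathbb R}|p_\partial|^2\le2H_0$. Put $f_i=r_i+r_i^3$ for $1\le i<N$, and put $f_0=\gamma\,{\rm sgn}(t)\,p_1$ and $f_N=-\gamma\,{\rm sgn}(t)\,p_N$. Then
\begin{equation}\label{rec}
\ddot r_i=f_{i+1}-2f_i+f_{i-1},\qquad f_1=f_0+\dot p_1 .
\end{equation}
Averaging over $[\tau/2,\tau]$, we find a time $t_*$ in this interval with
\[
\|\ip{t-t_*}^{-1}p_\partial\|_{L^2}\le C_E\,\varepsilon,\qquad \varepsilon=(H_0/\tau)^{1/2}.
\]

Let $\Lambda=C_\delta E^{1/2+\delta}$, $\Omega^2=L\Lambda$ and $\Gamma=5\Omega^2$. We will choose the absolute constant $L$ large, and then $C_\delta$ large. Let
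\[
m=\max_{1\le i<N,\ t\in\mathbb R}|r_i(t)|\,\Lambda^{-\min(i,N-i)}\ip{t-t_*}^{-1}
\]
be attained at $(j,t_0)$. By reflection we may assume $j\le N/2$. We claim that
\begin{equation}\label{claim}
m\le C_E(\Gamma/\Lambda)^{N/2}\varepsilon .
\end{equation}
If $t_0<1$, then $m\le2\sqrt{2H_0}/\tau\le2\varepsilon$, and the claim holds. Otherwise put $a=|r_j(t_0)|$ and $\varepsilon_0=\ip{t_0-t_*}\varepsilon$. Maximality and the choice of $t_*$ give
\begin{equation}\label{env}
|r_i(t)|\le a\Lambda^{i-j}\ip{t-t_0},\qquad \|\ip{t-t_0}^{-1}p_\partial\|_{L^2}\le C_E\varepsilon_0 .
\end{equation}

We split $f_j$ into low and high frequencies. Let $K(t)=\Omega K_1(\Omega t)$, where $\hat K_1$ is smooth, even, supported in $[-1,1]$, and equal to one near zero. Bounding the $H^4$ norm of $\nu^k\hat K_1$ by $C2^k$ shows that, for all $k$,
\[
\int\ip t^3|K^{(k)}|\le C(2\Omega)^k,\qquad \|\ip tK^{(k)}\|_{L^2}\le C_E(2\Omega)^k .
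\]

\emph{Low frequencies are visible from the end.} Define differential operators by $\mathcal U_{-1}=0$, $\mathcal U_0=1$ and $\mathcal U_{k+1}=(2+\partial_t^2)\mathcal U_k-\mathcal U_{k-1}$. Solving (\ref{rec}) from the left gives
\[
f_j=\mathcal U_{j-1}(f_0+\dot p_1)-\mathcal U_{j-2}f_0-\sum_{i=1}^{j-1}\mathcal U_{j-1-i}\,\partial_t^2(r_i^3).
\]
If $\partial_t$ is replaced by $2\Omega$ and all coefficients by their moduli, $\mathcal U_k$ is at most $\Gamma^k$. Move the derivatives onto $K$ and use (\ref{env}):
\begin{equation}\label{low}
|K*f_j(t_0)|\le C_E\Gamma^j\varepsilon_0+Ca^3\sum_{l\ge1}(\Gamma\Lambda^{-3})^l\le C_E\Gamma^j\varepsilon_0+\tfrac14a^3 .
\end{equation}

\emph{High frequencies are small at the maximum.} Suppose first that $a\le1/\Lambda$. By (\ref{env}), the interior forces in the equation for $\ddot r_j$ are at most $2\Lambda a\ip{t-t_0}^3$. Write $r_j-K*r_j=K_2*\ddot r_j$, where $\hat K_2=(\hat K-1)/\nu^2$. This kernel is bounded and rapidly decreasing, and $\int\ip t^3|K_2|\le C\Omega^{-2}$. Treating $f_0$ and $f_N$ by the second bound in (\ref{env}), and bounding the cubic term directly, we obtain
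\[
|f_j-K*f_j|(t_0)\le Ca/L+Ca^3+C_E\varepsilon_0\le a/4+C_E\varepsilon_0 .
\]

Suppose instead that $a>1/\Lambda$. Rescale $r$ by $E^{1/4}$, $p$ by $E^{1/2}$ and $t$ by $E^{-1/4}$. The variables become bounded, and each equation becomes a polynomial with bounded coefficients in neighboring variables. So $|f_j^{(k)}(t)|\le C_{k,\gamma}E^{(3+k)/4}$ for $t>0$, uniformly in $N$.

It follows that $f_j(t_0-s)$ differs from its Taylor polynomial of degree $n-1$ by at most $C_{n,\gamma}E^{3/4}(E^{1/4}|s|)^n$. For $|s|\le E^{-1/4}$ this is Taylor's theorem. For larger $|s|$ it follows from $|f_j|\le CE^{3/4}$ and the derivative bounds at $t_0$. All moments of $K$ of positive order vanish, so
\[
|f_j-K*f_j|(t_0)\le C_{n,\gamma}E^{3/4}(E^{1/4}/\Omega)^n\le\frac1{4\Lambda}<\frac a4 ,
\]
if we take $n>3+3/\delta$ and $C_\delta$ large.

In both cases, (\ref{low}) and $|f_j(t_0)|=a+a^3$ give $a\le C_E\Gamma^j\varepsilon_0$. This proves (\ref{claim}).

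Consequently $|r_i(t)|\le C_E\Gamma^{N/2}\varepsilon$ for all $i$ and all $t\in[t_*,t_*+1]$. Integrating $p_{i+1}-p_i=\dot r_i$ over this interval bounds the mean of each $p_i$ by $C_EN\Gamma^{N/2}\varepsilon$. The equation $\dot p_i=f_i-f_{i-1}$ then gives the same bound for $p_i(t_*)$. Thus
\[
H_0/2\le H(t_*)\le C_EN^3\Gamma^NH_0/\tau ,
\]
which is (\ref{upper}).
\end{proof}

\section{Conclusions}\label{concl}

At any fixed energy, the slowest relaxation of an end-damped FPU chain takes a time exponential in its length. There is no energy threshold for this slowness, although harmonic phonons relax in a time of order $N^3$~\cite{PLL}. Conversely, every solution with energy at most $E$ obeys $H(t)\le2H(0)\,2^{-t/\tau_N(E)}$, with $\tau_N(E)$ at most exponential in $N$.

Theorem~\ref{T1} accounts for the trends reported in Ref.~\cite{RSL} and refines their description. The loss (\ref{P}) is largest at $\gamma=e^{\kappa/2}$ and is unchanged under $\gamma\to e^\kappa/\gamma$. This agrees with the slower decay seen there for a centered breather at both weak and strong damping. The reported decay times for $N=31$, $41$ and $51$ increase by a factor of about $1.1\times10^3$ at each step. The reported frequency, about $1.5$ at harmonic constant $0.5$, corresponds to $e^\kappa\approx2$, so (\ref{P}) predicts the factor $e^{10\kappa}\approx10^3$. This is only a consistency check, since we have not verified strict extremality at that amplitude.

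In a long chain, however, the fitted exponential time $E/P$ is not the lifetime. It exceeds $T$ by a factor proportional to $d$. Up to any fixed fraction of $T$ the breather loses only $O(1/d)$ of its energy, following the logarithm (\ref{log}). It then runs down the rest of the branch in a time $O(T/d)$.

Several questions remain open. We have verified the hypothesis of the exact law only at high frequency, and we have proved the law for an exponentially small ball of initial states. We have not shown that $\lambda_-=\lambda_+$ at fixed energy. Spontaneous formation from thermal states, baths at positive temperature, purely anharmonic chains and higher dimensions are not treated here.

\end{document}
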